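\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newreptheorem{theorem}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\cL}{\mathcal{L}}

\title{Bounding adjacency of three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove an analogue for three-manifolds of Kalfagianni and Lin's finiteness theorem for knot adjacency. If a three-manifold $Y$ is $n$-adjacent to a $\Z/2$-homology sphere $Z$ along non-integral slopes, and $n$ is large compared with the ranks of their Floer homologies, then $Y$ is homeomorphic to $Z$. No assumption is made about cosmetic surgeries on $Z$. For integral slopes, we reduce the same statement to the knot complement problem for $Z$.
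\end{abstract}

\section{Introduction}

A knot $K$ is $n$-adjacent to $K'$ when there are $n$ crossing changes on $K$, every nonempty collection of which produces $K'$. Howards and Luecke \cite{HL} showed that a nontrivial knot is $n$-adjacent to the unknot for only finitely many $n$. Kalfagianni and Lin \cite{KL} proved the same for any two distinct knots. Since $n$-adjacent knots share their Vassiliev invariants of order less than $n$, this verifies a prediction of the conjecture that those invariants classify knots.

Lidman and Moore \cite{LM} carried the definition over to closed, oriented three-manifolds. Let $L$ be an $n$-component link in $Y$ with a multi-slope $\alpha$, none of whose entries is a meridian. The triple $(Y,L,\alpha)$ \emph{realizes an $n$-adjacency} to $Z$ if surgery on each nonempty sublink of $L$ gives $Z$. Here and below, homeomorphisms preserve orientation. Lidman and Moore classified the adjacencies to $S^3$, and showed that homology spheres which are highly adjacent to $S^3$ have trivial finite type invariants in low degrees. Examples exist for all $n$: if $Y$ is $(1/2,\ldots,1/2)$-surgery on an $n$-component Brunnian link, then the cores of the surgery realize an $n$-adjacency to $S^3$. This raises the question of whether a \emph{fixed} $Y$ can be $n$-adjacent to a different manifold $Z$ for every $n$.

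There are two obstacles to answering it. The arguments for knots begin by placing all of the crossing arcs on one Seifert surface, and a homology sphere offers no such surface. Also, once one component of $L$ has been surgered, every further surgery takes $Z$ to itself. For $Z=S^3$ such surgeries are understood by the theorem of Gordon and Luecke \cite{GL}, on which \cite{LM} depends. For general $Z$ this is an open problem \cite[Problem 1.81]{Kirby}, in spite of recent progress on surgeries in $S^3$ \cite{DLME, OpenAI} and on elliptic manifolds and L-space branched covers \cite{Lee}.

In this article we get around both obstacles for non-integral slopes, that is, slopes at distance at least two from the meridian. These include the slopes that cover crossing changes. Write $r(Y)$ for the larger of $\dim \HF(Y)$ and $2\dim I^\#(Y)$, where Heegaard Floer and framed instanton homology are taken over $\F=\Z/2$. We prove:

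\begin{theorem}\label{thm:main}
For every $r$ there is a number $n(r)$ with the following property. Let $(Y,L,\alpha)$ realize an adjacency to a $\Z/2$-homology sphere $Z$, where $r(Y),r(Z)\leq r$. If at least $n(r)$ of the slopes are non-integral, then some component of $L$ is an unknot in $Y$ with slope of the form $1/k$. In particular, $Y\cong Z$.
\end{theorem}

\begin{corollary}
If $Y$ is $n$-adjacent to a $\Z/2$-homology sphere $Z$ along non-integral slopes for every $n$, then $Y\cong Z$.
\end{corollary}

Note that Theorem~\ref{thm:main} has content even when $Y=Z$: it limits the number of nontrivial, non-integral cosmetic surgeries that can be performed independently of one another. We do not obtain an unconditional result for integral slopes. There we need the following property of $Z$, which is predicted by the oriented knot complement conjecture.

\begin{itemize}
\item[$(*)$] If a knot in $Z$ has a framing of self-linking zero for which $+1$- or $-1$-surgery gives $Z$, then it is an unknot.
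\end{itemize}

\begin{theorem}\label{thm:integral}
Let $(Y,L,\alpha)$ realize an $n$-adjacency to a $\Z/2$-homology sphere $Z$ satisfying $(*)$, where $r(Y),r(Z)\leq r$. If more than $16r^3$ of the slopes are integral, then $Y\cong Z$. Hence $Y\cong Z$ whenever $n\geq n(r)+16r^3$, whatever the slopes.
\end{theorem}

The proofs pass through two kinds of links. Call a link $L$ with slopes $\alpha$ in a $\Z/2$-homology sphere \emph{diagonal} if each $L_i$ has a longitude $\lambda_i$ whose rational linking number with every component of $L$, including $L_i$, is zero, and $\alpha_i=-1/q_i$ with $q_i\geq 1$ in the resulting coordinates. A diagonal link is \emph{spherical} if $0$-surgery on each of its nonempty sublinks contains a non-separating two-sphere. The main steps are the following.

\begin{reptheorem}{prop:nonintegral}
For every $r$ there is a number $n_0(r)$ with the following property. If a diagonal link with at least $n_0(r)$ components and all $q_i\geq 2$ realizes an adjacency from $Y$ to $Z$, and $r(Y),r(Z)\leq r$, then it has a spherical sublink with two components.
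\end{reptheorem}

\begin{reptheorem}{prop:spherical}
If a spherical link in $Y$ realizes a $2$-adjacency, then each of its components is an unknot in $Y$.
\end{reptheorem}

With these in hand, the theorems follow quickly.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:integral}]
A sublink of $L$ again realizes an adjacency to $Z$. Reversing orientations affects neither $r$ nor $(*)$, and $|H_1(Z)|\leq r$.

For Theorem~\ref{thm:main}, take $n_0(r)\geq 2$ and $n(r)=4r\,n_0(r)$, and discard the components with integral slopes. By Proposition~\ref{prop:diagonal} below, we may pass to a diagonal sublink with at least $n_0(r)$ components. Propositions~\ref{prop:nonintegral} and \ref{prop:spherical} then give an unknotted component with slope $-1/q_i$. Surgery on it yields both $Y$ and $Z$.

For Theorem~\ref{thm:integral}, keep only the integral slopes. Proposition~\ref{prop:diagonal} gives a diagonal sublink with more than $4r^2$ components, which is spherical by Proposition~\ref{prop:integral}. Apply Proposition~\ref{prop:spherical} to two of its components.
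\end{proof}

We now go back to knots. Theorem~\ref{thm:main} gives a new proof of the main theorem of \cite{KL}, with a constant of a different kind, and extends it to knots in any homology sphere. As in \cite{KL}, we allow generalized crossing changes, which insert $k\neq 0$ full twists. A crossing is nugatory if its crossing circle bounds a disk in the knot complement.

\begin{theorem}\label{thm:knots}
Let $K$ and $K'$ be knots in an integer homology sphere whose branched double covers satisfy $r(\Sigma(K)),r(\Sigma(K'))\leq r$. If $K$ is $n$-adjacent to $K'$ with $n\geq n(r)$, then one of the crossings is nugatory, and so $K$ is isotopic to $K'$. For knots in $S^3$, one may take $r$ to be twice the larger of the dimensions of their reduced Khovanov homologies over $\F$.
\end{theorem}

\begin{proof}
The crossing arcs lift to a link $L$ in $\Sigma(K)$. By the Montesinos trick, this link realizes an $n$-adjacency to $\Sigma(K')$ with slopes $\mu_i+2k_i\nu_i$, where $\mu_i$ is the meridian and $\nu_i$ is a lift of the crossing circle. By Theorem~\ref{thm:main}, for some $i$ there is a longitude $\lambda$ that bounds a disk in the exterior of $L_i$, and $\mu_i+2k_i\nu_i=\pm(\mu_i+q\lambda)$.

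If the sign is negative, then $|k_i|=1$ and $\lambda$ is the slope $\mu_i+k_i\nu_i$. This slope corresponds to inserting a half twist, which produces a knot, so the filling would be a rational homology sphere. That is impossible, and hence $\lambda=\pm\nu_i$. As in \cite{LMnug}, the equivariant loop theorem \cite{MY} lets us choose the disk disjoint from its image under the covering involution. It projects to a disk in the complement of $K$ bounded by the crossing circle. The last statement follows from the spectral sequences of \cite{OSbranched} and \cite{Scaduto}.
\end{proof}

Several ideas below have precedents. The use of instanton energy to obstruct cosmetic surgeries is due to Daemi, Lidman and Miller Eismeier \cite{DLME}, whose work includes knots with a surgery to $S^2\times S^1$. Our rank inequalities are numerical versions of exact triangles for non-integral surgeries, as in \cite{OSprop, CDX}. The algebra in Lemma~\ref{lem:free} follows Carlsson's method for free $(\Z/2)^b$-complexes \cite{Carlsson}; see also \cite{ABI}. Lemma~\ref{lem:cable} is modeled on the rational blowdown formula of Fintushel and Stern \cite{FS}, and plays a role similar to Bhat's triangle \cite{Bhat}.

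\section{Dehn surgery}

\subsection{The linking matrix}
We first reduce to diagonal links. The determinant calculation is that of \cite[Section 2.2]{LM}, with rational linking numbers.

\begin{proposition}\label{prop:diagonal}
Let $(Y,L,\alpha)$ realize an $n$-adjacency to a $\Z/2$-homology sphere $Z$. Put $d=|H_1(Z)|$, and suppose that $n\geq 4$ and $n>2d$. Then $|H_1(Y)|=d$. After possibly reversing the orientations of $Y$ and $Z$, the link $L$ has a diagonal sublink with at least $n/4d$ components.
\end{proposition}

\begin{proof}
Surgery with slopes $p_i\mu_i+q_i\lambda_i$ on a link $J$ in a rational homology sphere multiplies $|H_1|$ by $|\det E|$, where $E_{ij}=p_i\delta_{ij}+q_i\,\ell k(\lambda_i,J_j)$.

Suppose that all principal minors of $E$ of size at most three are $\pm1$. Change the signs of rows so that $E_{ii}=1$. Then $E_{ij}E_{ji}\in\{0,2\}$ for $i\neq j$. Since linking numbers are symmetric, $E_{ij}=0$ exactly when $E_{ji}=0$, and $E_{12}E_{23}E_{31}=E_{21}E_{32}E_{13}$. If $E_{12}$ and $E_{13}$ were both nonzero, the minor on $\{1,2,3\}$ would be $-3$ when $E_{23}=0$, and $-5\pm 2\sqrt8$ otherwise. Neither is possible. So $E$ is block diagonal with blocks of size at most two, and $\det E=\pm1$.

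Apply this first to the cores of the surgery on $L$. They form a link in $Z$ whose proper sublinks have surgeries to $Z$, while the whole link has a surgery to $Y$. We get $|H_1(Y)|=d$. The same argument now applies to $L\subset Y$. Choosing one component from each block gives at least $n/2$ components with pairwise linking number zero.

At least $n/2d>1$ of these lie in one homology class, on which the linking form therefore vanishes. So each has a longitude of self-linking zero. With these longitudes $p_i=\pm1$, and at least half of the slopes have the same sign.
\end{proof}

\subsection{Floer homology}\label{sec:floer}
For a real one-cycle $\eta$ in a closed manifold $N$, let $\HF(N;\Lambda_\eta)$ be the twisted Heegaard Floer homology over the Novikov field of characteristic two. If intersection with $\eta$ is injective on $H_2(N;\Z)$, then its dimension is the rank of the totally twisted homology. We denote this number by $t(N)$.

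\begin{itemize}
\item[(H1)] The number $t(N)$ is multiplicative under connected sum. It equals $\dim\HF(N)$ when $b_1(N)=0$, and is even when $b_1(N)>0$ \cite{OSprop}.
\item[(H2)] We have $t(N)=0$ if and only if $N$ contains a non-separating sphere \cite{Ni}.
\end{itemize}

For a mod $2$ one-cycle $w$ in $N$, let $I(N,w)$ be the instanton homology over $\F$ of $N\# T^3$, for the bundle whose $w_2$ is dual to the sum of $w$ and a circle factor of $T^3$. We use the determinant-one gauge group, so that $I(N,w)$ consists of two copies of $I^\#(N,w)$ \cite{KMunknot, Scaduto}. Its dimension depends only on the class of $w$, and we omit $w$ when it is empty. Cobordisms are summed with $T^3\times[0,1]$ along a path, which we always take away from the surgeries.

\begin{itemize}
\item[(I1)] If $w$ meets an embedded sphere an odd number of times, then $I(N,w)=0$, because there are no flat connections.
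\item[(I2)] Suppose that each prime summand of $N$ with $b_1>0$ is irreducible and contains a closed orientable surface meeting $w$ an odd number of times. Then $I(N,w)\neq0$.
\end{itemize}

To obtain (I2), work first over $\mathbb{Q}$. The unframed homology of each summand with $b_1>0$ is nonzero by \cite[Theorem 7.21]{KMsutures}. So is its framed homology, by \cite[Theorem 1.3]{Scaduto} and the nilpotence of $u^2-64$ \cite{Froyshov}. For the other summands, $I^\#$ has nonzero Euler characteristic. Now use the K\"unneth formula \cite{Scaduto} and universal coefficients.

Let $c\subset N$ be a framed knot with meridian $m$, and let $\eta$ and $w$ lie in its exterior. There are exact triangles \cite{OSprop, AP, Scaduto}
\begin{gather*}
\cdots\to\HF(N;\Lambda_\eta)\to\HF(N_{-1}(c);\Lambda_\eta)\to\HF(N_0(c);\Lambda_\eta)\to\cdots,\\
\cdots\to I(N,w)\to I(N_{-1}(c),w)\to I(N_0(c),w+m)\to\cdots.
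\end{gather*}
All of the maps are induced by two-handle cobordisms. In the second triangle, the bundles are dual to $w\times[0,1]$ away from $c$, and the bundle for the map $I(N,w)\to I(N_{-1}(c),w)$ is dual to exactly this surface. By the composition laws \cite{OSfour, Scaduto}, maps belonging to disjoint knots commute up to a unit.

\subsection{A cube of exact triangles}\label{sec:cube}
Let $L\subset Y$ be diagonal. Replace each $L_i$ by $q_i$ parallel copies of $\lambda_i$, and call the resulting link $\cL$. Then $-1$-surgery on all copies of $L_i$ is the surgery with slope $\alpha_i$.

For disjoint sets $A$ and $S$ of components of $\cL$, let $Y(A,S)$ be the result of $0$-surgery on $A$ and $-1$-surgery on $S$. Each longitude has odd order in the homology of the exterior of $\cL$. Hence $H_1(Y(A,S))$ has only odd torsion, and the meridians $m_a$ with $a\in A$ form a basis both over $\mathbb{R}$ and over $\F$. The other meridians are zero over both fields.

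We let $V(A,S)$ stand for either of the following families of vector spaces.
\begin{enumerate}
\item The \emph{Heegaard family} is $\HF(Y(A,S);\Lambda_\eta)$, where $\eta$ is a combination of all of the meridians with rationally independent coefficients. Here $\dim V(A,S)=t(Y(A,S))$.
\item The \emph{instanton family with background $w$} is $I(Y(A,S),w+\sum_{a\in A}m_a)$, where $w$ is a fixed sum of meridians.
\end{enumerate}
In both cases, for $j\notin A\cup S$ there is an exact triangle
\begin{equation}\label{eq:triangle}
\cdots\to V(A,S)\xrightarrow{f_j}V(A,S\cup j)\to V(A\cup j,S)\xrightarrow{\partial_j}V(A,S)\to\cdots.
\end{equation}
If two terms vanish, so does the third. Induction therefore gives the following.

\begin{lemma}\label{lem:vanishing}
Fix $A$ and $S$. If $V(A',S)=0$ for all $A'\supseteq A$, or if $V(A,S')=0$ for all $S'\supseteq S$, then $V(A',S')=0$ for all disjoint $A'\supseteq A$ and $S'\supseteq S$. \qed
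\end{lemma}

The next lemma is the source of all of our upper bounds.

\begin{lemma}\label{lem:inequality}
Let $C$ be a set of components of $\cL$ disjoint from $A\cup S$. Suppose that $V(A\cup\{i,j\},S\cup S')=0$ for all distinct $i,j\in C$ and all $S'\subseteq C-\{i,j\}$. Then
\[
\sum_{j\in C}\dim V(A\cup j,S)\leq \dim V(A,S)+\dim V(A,S\cup C).
\]
\end{lemma}

\begin{proof}
Write $C=\{1,\ldots,p\}$ and $V_j=V(A,S\cup\{1,\ldots,j\})$. Let $U_j$ be the image of $V_0$ in $V_j$. By hypothesis and \eqref{eq:triangle}, the map
\[
f_{j-1}\cdots f_1\colon V(A\cup j,S)\to V(A\cup j,S\cup\{1,\ldots,j-1\})
\]
is an isomorphism. Since it commutes with $\partial_j$, the kernel of $f_j\colon V_{j-1}\to V_j$ lies in $U_{j-1}$. If $k_j$ is the dimension of this kernel, then
\[
\dim U_j=\dim U_{j-1}-k_j,\qquad \dim V_j=\dim V_{j-1}+\dim V(A\cup j,S)-2k_j.
\]
The first equation gives $\sum k_j\leq\dim V_0$. Summing the second over $j$ proves the lemma.
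\end{proof}

Note that if $A$ contains two copies of the same $L_i$, then the annulus between them caps off to a non-separating sphere in $Y(A,S)$. This sphere meets the two corresponding meridians once each, and misses the others.

\section{Spherical sublinks}

In this section we find spherical sublinks in large adjacencies. We start with a general lower bound for instanton homology, which is the reason for working in characteristic two.

\begin{lemma}\label{lem:free}
If $I(N,w)\neq0$, then $\dim H^1(N;\F)\leq(\dim I(N,w))^2$.
\end{lemma}

\begin{proof}
The group $G=H^1(N;\F)$ acts on the determinant-one gauge equivalence classes of connections on $N\#T^3$, by changing the signs of holonomies. It acts freely on the flat ones. Indeed, such a connection is irreducible on $T^3$, where $G$ does nothing, so the only available conjugation is by $\pm1$. We may therefore use $G$-invariant perturbations \cite[Section 5.1]{KMunknot}. The Floer complex $(C,d)$ is then a finitely generated free module over
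\[
R=\F[G]=\F[x_1,\ldots,x_b]/(x_1^2,\ldots,x_b^2),\qquad b=\dim G,
\]
and $d$ is $R$-linear. Let $h=\dim I(N,w)>0$, and suppose that $b>h^2$.

Let $P=\F[[y_1,\ldots,y_b]]$, with maximal ideal $\mathfrak m$. On $C\otimes_\F P$, the operator $D=d+\sum y_ix_i$ has square zero and reduces to $d$ modulo $\mathfrak m$. Cancelling unit entries shows that $(C\otimes P,D)$ is homotopy equivalent to $(P^h,D')$, where the $h^2$ entries of $D'$ lie in $\mathfrak m$. By Krull's height theorem, these entries lie in a prime $\mathfrak p\neq\mathfrak m$. Over the fraction field $k$ of $P/\mathfrak p$, the homology of $D$ thus has dimension $h$.

On the other hand, some $y_i$ is nonzero in $k$. It is not a unit in $P/\mathfrak p$, so it is transcendental over $\F$. Choose an $R$-basis for $C$, and let $\delta$ act on coefficients by $\partial/\partial x_i$, which is well defined in characteristic two. Then
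\[
D\delta+\delta D=y_i+(d\delta+\delta d).
\]
The operator in parentheses is defined over $\F$, so the right side is invertible over $k$. It is also null-homotopic. Hence the homology over $k$ vanishes, a contradiction.
\end{proof}

For the rest of the section, $L\subset Y$ is a diagonal link realizing an adjacency to $Z$, with $r(Y),r(Z)\leq r$. For a set $A$ of components of $L$, let $N_A$ denote the $0$-surgery on $A$.

\begin{lemma}\label{lem:bounded}
Suppose that either all $q_i=2$ or all $q_i\geq3$.
\begin{enumerate}
\item If $N$ is obtained from $Y$ by $0$-surgery on some components of $L$ and $\alpha$-surgery on some of the others, then $t(N)\leq r$.
\item If $N_A$ contains no non-separating sphere, then $|A|\leq r^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N'$ be obtained from $Y$ by $0$- and $\alpha$-surgeries on components other than $L_i$. Apply Lemma~\ref{lem:inequality} to the Heegaard family, taking $C$ to be the set of copies of $L_i$. The hypothesis holds by (H2), and we get
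\[
q_i\,t(N'_0(L_i))\leq t(N')+t(N'_{\alpha_i}(L_i)).
\]
If $A$ is the set of $0$-surgered components in $N$, then iterating this inequality leaves $2^{|A|}$ terms, each equal to $\dim\HF(Y)$ or $\dim\HF(Z)$. So
\begin{equation}\label{eq:heegaard}
t(N)\prod_{i\in A}q_i\leq 2^{|A|}r.
\end{equation}
This proves (1).

For (2), we have $t(N_A)\neq0$. If all $q_i\geq3$, then \eqref{eq:heegaard} gives $(3/2)^{|A|}\leq r$, which suffices. Assume now that all $q_i=2$, and let $s$ be the number of prime summands of $N_A$ with $b_1>0$. By (H1) and part (1), $2^s\leq r$.

Let $N'$ be as above, and let $w$ be a sum of meridians of its $0$-surgered components. Denote the two copies of $L_i$ by $1$ and $2$, and use the instanton family with background $w+m_2$. After $0$-surgery on both copies, the cycle is $w+m_1$. It meets the sphere between the copies once, so the homology vanishes by (I1). After $0$-surgery on only one copy, the cycle is homologous to $w+m$ for the first copy and to $w$ for the second, where $m$ is the meridian of $L_i$. Lemma~\ref{lem:inequality} now gives
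\[
\dim I(N'_0(L_i),w+m)+\dim I(N'_0(L_i),w)\leq\dim I(N',w)+\dim I(N'_{\alpha_i}(L_i),w).
\]
Iterating over $i\in A$ yields
\begin{equation}\label{eq:instanton}
\sum_{w\in H_1(N_A;\F)}\dim I(N_A,w)\leq2^{|A|}r.
\end{equation}
At least $2^{|A|-s}$ classes $w$ are nonzero in each of the $s$ summands. Since $H_1(N_A)$ has only odd torsion, (I2) applies to these classes. By Lemma~\ref{lem:free}, each contributes at least $\sqrt{|A|}$ to \eqref{eq:instanton}. Thus $\sqrt{|A|}\leq2^sr\leq r^2$.
\end{proof}

We have shown that $0$-surgeries on large sublinks contain non-separating spheres. A second use of Lemma~\ref{lem:inequality} brings this down to small sublinks.

\begin{proposition}\label{prop:nonintegral}
For every $r$ there is a number $n_0(r)$ with the following property. If a diagonal link with at least $n_0(r)$ components and all $q_i\geq 2$ realizes an adjacency from $Y$ to $Z$, and $r(Y),r(Z)\leq r$, then it has a spherical sublink with two components.
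\end{proposition}

\begin{proof}
After discarding at most half of the components, we may apply Lemma~\ref{lem:bounded}. Color each set $A$ of at most $r^4$ components according to whether $t(N_A)$ vanishes. If $n_0(r)$ is large enough, Ramsey's theorem gives a sublink with $r^4+2r+1$ components in which the color of $A$ depends only on $|A|$. Replace $L$ by this sublink.

Let $a$ be the largest size of a set $A$ with $t(N_A)\neq0$. By Lemma~\ref{lem:bounded}, $a\leq r^4$, and so $t(N_A)\neq0$ for every set of size $a$. If $a=0$, then $L$ is spherical and we are done.

Suppose that $a\geq1$. Choose $a-1$ components of $L$, and let $A\subset\cL$ consist of one copy of each. Let $C$ consist of all copies of the remaining components. In the Heegaard family, $V(A',\emptyset)=0$ whenever $|A'|>a$. This is because $A'$ either contains two copies of one component, or represents more than $a$ components of $L$. By Lemma~\ref{lem:vanishing}, the hypothesis of Lemma~\ref{lem:inequality} holds with $S=\emptyset$. Every $V(A\cup j,\emptyset)$ with $j\in C$ is nonzero, so Lemma~\ref{lem:bounded}(1) gives
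\[
2r+2\leq|C|\leq\dim V(A,\emptyset)+\dim V(A,C)\leq 2r.
\]
This is a contradiction.
\end{proof}

When $q_i=1$, the bound \eqref{eq:heegaard} grows exponentially with $|A|$, and the argument above fails. Property $(*)$ provides a substitute.

\begin{proposition}\label{prop:integral}
Suppose that all $q_i=1$ and that $Z$ satisfies $(*)$. If $L$ has more than $4r^2$ components, then it is spherical.
\end{proposition}

\begin{proof}
Here $\cL=L$. If $S$ is nonempty and $a\notin S$, then $L_a$ is an unknot in $Y(\emptyset,S)\cong Z$ by $(*)$. Use either the Heegaard family, or an instanton family whose background does not involve $m_a$. Then $V(\{a\},S)=0$ for all such $S$. By Lemma~\ref{lem:vanishing}, $V(A,S)=0$ whenever $a\in A$ and $S\neq\emptyset$. The triangles \eqref{eq:triangle} now give
\begin{equation}\label{eq:constant}
V(A,\emptyset)\cong V(\{a\},\emptyset)\quad\text{for all }A\ni a.
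\end{equation}

Let $N$ be the $0$-surgery on all of $L$. By \eqref{eq:constant} for the Heegaard family, it is enough to show that $N$ contains a non-separating sphere. If it does not, then (I2) gives a nonzero sum of meridians $w$ with $I(N,w)\neq0$. Choose $m_a$ occurring in $w$, and take as background the sum of the meridians not occurring in $w$. By \eqref{eq:constant} and \eqref{eq:triangle},
\[
\dim I(N,w)=\dim V(\{a\},\emptyset)\leq\dim I(Y)+\dim I(Z)\leq2r.
\]
Lemma~\ref{lem:free} then shows that $L$ has at most $4r^2$ components, a contradiction.
\end{proof}

\section{Spherical adjacencies}

It remains to show that spherical links which realize adjacencies have unknotted components. Ranks alone cannot do this, since twisting along a spherical knot does not change them. We use the energy of instantons instead.

Let $c$ be a knot in a $\Z/2$-homology sphere, with exterior $M$, meridian $\mu$, and a longitude $\lambda$ of self-linking zero. For $k\geq0$, let $M_k$ be the filling along $\mu-k\lambda$. Each $M_k$ is a $\Z/2$-homology sphere. Attaching a $-1$-framed two-handle along a copy of $\lambda$ gives a negative definite cobordism $W_k$ from $M_k$ to $M_{k+1}$. Since $H^2(W_k;\F)=\F$, this cobordism carries two bundles. Write
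\[
F_k,\,G_k\colon I(M_k)\to I(M_{k+1})
\]
for the maps induced by the trivial and the nontrivial bundle, respectively. Two parallel handles can be attached in either order, so
\begin{equation}\label{eq:commute}
G_{k+1}F_k=F_{k+1}G_k.
\end{equation}

Suppose that the filling $M(\lambda)$ contains a non-separating sphere. The core of the filling generates $H_1(M(\lambda);\F)$, so it meets this sphere an odd number of times. By (I1) and the exact triangle, every $F_k$ is an isomorphism. In this situation we define
\[
\Phi(c)=F_0^{-1}G_0\colon I(M_0)\to I(M_0).
\]

\begin{lemma}\label{lem:nilpotent}
If $M(\lambda)$ contains a non-separating sphere and $M_q\cong M_0$ for some $q\geq1$, then $\Phi(c)$ is nilpotent.
\end{lemma}

\begin{proof}
The sphere meets $M$ in a planar surface with an odd number of boundary components, each parallel to $\lambda$. Capping these off in the two-handle gives a map $S^2\to W_0$ which is nonzero in $H_2(W_0;\F)$. Hence the nontrivial bundle on $W_0$ has no flat connection.

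Use the homeomorphism to identify $I(M_q)$ with $I(M_0)$. Then $T=F_{q-1}\cdots F_0$ is an automorphism of a finite vector space, so $T^p=1$ for some $p\geq1$. Therefore
\[
\Phi(c)=T^{p-1}F_{q-1}\cdots F_1G_0.
\]
This exhibits $\Phi(c)$ as the map induced by a cobordism $W$ from $M_0$ to itself, with $\chi(W)+\sigma(W)=0$ and a bundle that has no flat connection. Summing with $T^3\times[0,1]$ preserves both properties. By Uhlenbeck compactness, there is an $\epsilon>0$ such that, for sufficiently small perturbations, all instantons on $W$ have topological energy at least $\epsilon$.

Use the same small perturbation at both ends. If the chain map is not nilpotent, then its matrix contains a directed cycle. That is, for some $l\geq1$ there are $l$ instantons of index zero on $W$ whose limits match cyclically. They glue to a connection of index zero and topological energy $\kappa\geq l\epsilon$ on a closed four-manifold made from $l$ copies of $W$. But the index of such a connection is
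\[
8\kappa-\tfrac32\, l\,(\chi(W)+\sigma(W))=8\kappa>0.
\]
So the chain map is nilpotent, and so is $\Phi(c)$.
\end{proof}

To show that $\Phi(c)$ detects knotting, we compare $c$ with its $(2,-1)$-cable $c'$, framed to have self-linking zero. By \cite{Gordon}, $-1$-surgery on $c'$ gives $M_4$. Let $F'\colon I(M_0)\to I(M_4)$ be the map induced by the trace $W'$ of this surgery with the trivial bundle. The next lemma does not require a sphere in $M(\lambda)$.

\begin{lemma}\label{lem:cable}
We have $F'=F_3F_2F_1F_0+G_3G_2G_1G_0$.
\end{lemma}

\begin{proof}
Let $W=W_0\cup\cdots\cup W_3$. Both $W$ and $W'$ are obtained from $M\times[0,1]$ by gluing on a copy of $S^1\times B^3$ with two-handles attached. Call these pieces $U$ and $U'$. The four handles of $U$ are parallel to the core, so $U$ is simply connected with the negative definite $A_3$ intersection form. The single handle of $U'$ runs twice along the core, so $U'$ is a rational ball with fundamental group $\Z/2$.

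Both pieces have the same boundary $Q$, the lens space of order four determined by the slopes $\mu$ and $\mu-4\lambda$. Pushing them into the interior, we can write
\[
W=X\cup_QU,\qquad W'=X\cup_QU'
\]
with the same manifold $X$, and $H^1(X;\F)=0$.

The bundle defining $G_3G_2G_1G_0$ has $w_2$ nonzero on each of the four handles. This is the only nonzero class in $H^2(W;\F)$ that vanishes on $H_2(U)$. By the Mayer--Vietoris sequence, it is the image of the generator of $H^1(Q;\F)$. So this bundle is obtained from trivial bundles on $X$ and $U$, glued by the nontrivial sign along $Q$.

Fix generic data on $X$, with a cylindrical end at $Q$. Let $h_+$ and $h_-$ be the maps of Floer chain groups that count instantons of index zero on $X$ whose limit on $Q$ is central, with holonomy $+1$ and $-1$ on a generator. We stretch the neck along $Q$ in each of the three cobordisms with bundle.

Suppose that instantons of index zero converge weakly to an instanton $B$ on $X$, with flat limit $\beta$ on $Q$. Let $\kappa\geq0$ be the total energy left in the neck and in $U$ or $U'$. Both pieces have $\chi+\sigma=1$, and $H^1(Q;\operatorname{ad}\beta)=0$. The index formula and its additivity \cite{Donaldson} give
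\begin{equation}\label{eq:index}
0\geq\operatorname{ind}(B)+8\kappa-\tfrac32+\tfrac12\dim H^0(Q;\operatorname{ad}\beta)-\tfrac12|\rho(\operatorname{ad}\beta)|,
\end{equation}
with strict inequality if there is bubbling on $X$ or breaking at its other two ends. The connection $B$ is irreducible because of the $T^3$ summand, so $\operatorname{ind}(B)\geq0$.

If $\beta$ is not central, then its holonomy is $\operatorname{diag}(i,-i)$. In this case $H^0$ has dimension one and $|\rho|=2$. Moreover, $\kappa$ is determined modulo $1$ by $\beta$ and the orientation of $Q$. There is a line bundle $\xi$ on $U$ whose Chern class generates the discriminant group and has square $-3/4$, and computing with $\xi\oplus\xi^{-1}$ gives $\kappa\equiv3/4$. The right side of \eqref{eq:index} is then at least $4$, which is impossible.

So $\beta$ is central, and \eqref{eq:index} reads $0\geq\operatorname{ind}(B)+8\kappa$. Thus $B$ has index zero, there is no bubbling or breaking, and the limit on $U$ or $U'$ is flat. The only flat connection on $U$ is trivial. On $U'$ there are two, both central, and they restrict to $Q$ with holonomies $+1$ and $-1$.

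Since $b_1=b^+=0$ for both pieces, these flat connections are unobstructed, and their stabilizers absorb the gluing parameter. So for a long neck, each matching pair glues to exactly one instanton \cite{Donaldson, FS}. The chain maps for the trivial bundle on $W$, the nontrivial bundle above, and the trivial bundle on $W'$ are therefore $h_+$, $h_-$ and $h_++h_-$, respectively.
\end{proof}

\begin{lemma}\label{lem:unknot}
If $M(\lambda)$ contains a non-separating sphere and $\Phi(c)$ is nilpotent, then $c$ is an unknot.
\end{lemma}

\begin{proof}
By \eqref{eq:commute} and Lemma~\ref{lem:cable},
\[
F'=F_3F_2F_1F_0\,(1+\Phi(c)^4),
\]
which is an isomorphism. The exact triangle for $c'$ then gives $I(N,m)=0$, where $N$ is the $0$-surgery on $c'$ and $m$ is the core of the surgery. Here $b_1(N)=1$, and $m$ has odd intersection with a generator of $H_2(N;\Z)$.

The manifold $N$ is the union of $M$ and a Seifert fibered space over the disk with two exceptional fibers of order two \cite{Gordon}. The latter is irreducible with incompressible boundary. If $\partial M$ were incompressible, then $N$ would be the connected sum of a rational homology sphere and an irreducible manifold with $b_1=1$. This contradicts (I2). So $\partial M$ is compressible. The boundary of a compressing disk is null-homologous in $M$, and must therefore be $\lambda$.
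\end{proof}

An adjacency need not give a cosmetic surgery on $Y$ itself, so Lemma~\ref{lem:nilpotent} does not apply directly to the components of $L$. We use a second component to carry nilpotence from $Z$ back to $Y$.

\begin{proposition}\label{prop:spherical}
If a spherical link in $Y$ realizes a $2$-adjacency, then each of its components is an unknot in $Y$.
\end{proposition}

\begin{proof}
Let the link be $L_1\cup L_2$. For $0\leq j\leq q_1$ and $0\leq k\leq q_2$, let $Y_{j,k}$ be the result of $(-1/j,-1/k)$-surgery, where $-1/0$ means no surgery. In the Heegaard family, $V(A,\emptyset)=0$ for every nonempty $A\subset\cL$. By Lemma~\ref{lem:vanishing} and (H2), $0$-surgery on $L_1$ in $Y_{0,k}$ contains a non-separating sphere for every $k$. The same holds for $L_2$ in $Y_{j,0}$ for every $j$.

It follows that the maps $F$ for $L_2$ compose to give isomorphisms $I(Y_{j,0})\to I(Y_{j,q_2})$. These commute with the maps $F_0$ and $G_0$ for $L_1$, since the handles are disjoint. So $\Phi(L_1\subset Y)$ is conjugate to $\Phi(L_1\subset Y_{0,q_2})$.

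By the definition of adjacency, $Y_{0,q_2}\cong Z\cong Y_{q_1,q_2}$. Hence $\Phi(L_1\subset Y_{0,q_2})$ is nilpotent by Lemma~\ref{lem:nilpotent}, and therefore so is $\Phi(L_1\subset Y)$. By Lemma~\ref{lem:unknot}, $L_1$ is an unknot in $Y$. The argument for $L_2$ is symmetric.
\end{proof}

\end{document}
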